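\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Rm}{\mathbb{R}_{\max}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lex}{\operatorname{lex}}

\title{The output-sensitive complexity of tropical vertex enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The tropical double description method of Allamigeon, Gaubert and Goubault computes the $h$ extreme rays of a tropical cone given by $n$ inequalities in dimension $d$. For fixed $d$ its time bound is $O(n^{d+1})$, however small $h$ is. We give an algorithm running in time $(n+h)^{O(\sqrt d)}$ for every fixed $d$, with no genericity assumption, and show that the exponent $\sqrt d$ is optimal under the Exponential Time Hypothesis. More precisely, for cones with $h\le n^\eta$, the optimal exponent of $n$ is $\Theta(\sqrt{d\eta})$ throughout the range $1\le\eta\le d$. When $d$ is part of the input and an oracle for mean payoff games is available, we obtain time $(n+d+h)^{O(\sqrt{d\log d})}$ for all cones, and polynomial delay for nondegenerate ones.
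\end{abstract}

\section*{Introduction}

A tropical polyhedral cone is the solution set of finitely many linear inequalities over the max-plus semiring $\Rm=\mathbb R\cup\{-\infty\}$. Such cones occur in discrete event systems, static analysis, games and tropical geometry; see \cite{DS04,AGG10} and their references. Each of them is generated by its finitely many extreme rays \cite{GK07,BSS07}. This paper is about the cost of computing these rays from the inequalities. Throughout, $n$ is the number of inequalities, $d$ the dimension, and $h$ the number of extreme rays.

Elimination algorithms for this problem go back to Butkovi\v c and Heged\"us \cite{BH84}. Allamigeon, Gaubert and Goubault \cite{AGG10,AGG13} characterized extremality by reachability in a directed hypergraph and derived the tropical double description method. It runs in time
\begin{equation}\label{eq:old}
O\bigl(n^2d\,\alpha(d)\,G_{\max}^2\bigr)\ \le\ O\bigl(n^2d\,\alpha(d)\,(n+d)^{d-1}\bigr),
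\end{equation}
where $\alpha$ is the inverse Ackermann function and $G_{\max}$ is the largest number of extreme rays of a subsystem. The number $G_{\max}$ can be of order $n^{\lfloor (d-1)/2\rfloor}$ \cite{JL20}, and $d$ further inequalities can make any cone trivial. So \eqref{eq:old} is not output-sensitive.

Later work does not remove this defect. One can lift the cone to Puiseux series and pivot there \cite{ABGJ15}, but the lift may have far more vertices than the tropical cone has extreme rays \cite{AGK11a}. The converse problem, from generators to inequalities, is solvable in incremental quasi-polynomial time \cite{AGK11b}, by a method which does not transfer to our direction \cite{AGG13}. On the negative side, a recent theorem of Babin \cite{Bab26} on Horn formulas excludes a running time polynomial in $n+d+h$, unless $\mathrm P=\mathrm{NP}$. To our knowledge, no algorithm was known whose exponent in $n+h$ is $o(d)$, nor any output-polynomial algorithm for generic cones.

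\medskip\noindent\emph{Contributions.}
We determine the output-sensitive exponent up to a constant factor. For fixed $d$, the extreme rays of any cone with $h\le n^\eta$, $\eta\geq1$, can be computed in time $O(n^{5\sqrt{d\eta}+8})$, and hence those of any cone in time $O((n+h)^{5\sqrt d+8})$ (Th.~\ref{th:main}). Under the Exponential Time Hypothesis (ETH), the exponent must be $\Omega(\sqrt{d\eta})$ for all $1\le\eta\le d$ (Th.~\ref{th:lower}). The algorithm rests on a covering theorem (Th.~\ref{th:cover}): an extreme vector is the maximum of $O(\sqrt d)$ vectors, each extreme for a subsystem of $O(\sqrt d)$ inequalities.

When $d$ varies, we use an oracle for mean payoff games and obtain three further results, up to polynomial factors in the input length. All cones can be handled in time $(n+d+h)^{O(\sqrt{d\log d})}$ (Th.~\ref{th:uniform}). For nondegenerate cones, $G_{\max}^2$ in \eqref{eq:old} can be replaced by $h$, with polynomial delay and space (Th.~\ref{th:delay}). In the worst case, $(n+d)^{d-1}$ can be replaced by $(n+d)^{\lfloor(d-1)/2\rfloor}$ (Cor.~\ref{cor:worst}).

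\section{Definitions: cones, extremality and cost}\label{sec:def}

Let $A=(a_{ki})$ and $B=(b_{ki})$ be $n\times d$ matrices over $\Rm$, with $n\ge2$. Matrix products are tropical, so $A_kx=\max_i(a_{ki}+x_i)$. We write $\oplus$ for the entrywise maximum, $\lambda+x$ for the vector with entries $\lambda+x_i$, and $\supp x=\{i\mid x_i\ne-\infty\}$. For $Q\subset[n]=\{1,\dots,n\}$, put
\[
\CC_Q=\{x\in\Rm^d\mid A_kx\le B_kx\text{ for all }k\in Q\},\qquad \CC=\CC_{[n]}.
\]
A vector $g\in\CC$ with non-empty support is \emph{extreme} if $g=x\oplus x'$ with $x,x'\in\CC$ forces $g\in\{x,x'\}$. The vectors $\lambda+g$ then form an \emph{extreme ray}. We say that $g$ is \emph{of type $t$} if $g_t$ is finite and $g$ is minimal in $\{x\in\CC\mid x_t=g_t\}$. Affine polyhedra reduce to cones by homogenization \cite{GK07}, so we treat only cones.

Inequality $k$ is \emph{active} at $x\in\CC$ if $A_kx=B_kx\ne-\infty$. Its \emph{tail} $T_k$ and \emph{head} $H_k$ are then the sets of indices attaining the maximum in $B_kx$ and in $A_kx$, respectively. The \emph{tangent hypergraph} at $x$ has node set $\supp x$ and one hyperarc $(T_k,H_k)$ for each active $k$. The nodes \emph{reachable} from $j$ form the smallest set which contains $j$, and contains $H_k$ whenever it contains $T_k$. Reachability is transitive, and its equivalence classes are the \emph{strong components}. We use the following known results.

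\begin{theorem}[\cite{GK07,BSS07,AGG10,AGK11a}]\label{th:known}\leavevmode
\begin{enumerate}
\item[(i)] Every vector of $\CC$ is a maximum of finitely many extreme vectors. A vector is extreme if and only if it is of type $t$ for some $t$.
\item[(ii)] A vector $g\in\CC$ is of type $t$ if and only if $t$ is reachable from every node of its tangent hypergraph. Extremality can be tested in time $O(nd\,\alpha(d))$.
\item[(iii)] The double description method computes the extreme rays in time \eqref{eq:old}.
\item[(iv)] $h\le U(n+d,d-1)$, McMullen's bound on the number of vertices of a $(d-1)$-polytope with $n+d$ facets. This is at most $\binom{n+d}{d-1}$, and is $O((n+d)^{\lfloor(d-1)/2\rfloor})$.
\end{enumerate}
\end{theorem}

Two consequences will be used often. By compactness, every $x\in\CC$ with $x_t=0$ dominates a vector $g$ of type $t$ with $g_t=0$. By (ii), the tangent hypergraph at such a $g$ is connected. So if the finite coefficients are integers of absolute value at most $W$, the finite entries of $g$ are integers of absolute value at most $2dW$.

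For fixed $d$, the coefficients are arbitrary elements of $\Rm$, and we count additions, subtractions, comparisons and operations on indices. The notation $O_d$ hides a factor depending only on $d$. When $d$ varies, the finite coefficients are integers, $L$ is the bit length of the input, and we count bit operations.

\section{Motivations from Horn logic and mean payoff games}\label{sec:motiv}

A definite Horn clause $\bigwedge_{j\in J}z_j\to z_i$ corresponds to the inequality $x_i\le\max_{j\in J}x_j$, where $0$ encodes ``false'' and $-\infty$ encodes ``true''. The extreme rays of the resulting cone have representatives in $\{0,-\infty\}^d$. These are the meet-irreducible models of the formula. Babin \cite{Bab26} proved that such models cannot be listed in output-polynomial time unless $\mathrm P=\mathrm{NP}$. His reduction uses a dimension quadratic in the size of the original instance. Corollary~\ref{cor:horn} below shows that a nearly quadratic loss is unavoidable under ETH.

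Akian, Gaubert and Guterman \cite{AGGut12} showed that deciding whether $\CC$ contains a vector with a prescribed finite coordinate is equivalent to solving a mean payoff game, whose weights are the coefficients up to sign. Listing the extreme rays answers this question, so such games are the natural oracle when $d$ varies. They can be solved in time polynomial in their size and largest weight \cite{ZP96}. Recent preprints of OpenAI \cite{Ope26} and Comin \cite{Com26} give polynomial algorithms for weights written in binary. With these, the oracle can be dropped from all our statements. Theorems~\ref{th:main} and~\ref{th:lower} use no oracle.

\section{Characterizing extreme rays by small subsystems}\label{sec:pieces}

\subsection{Pieces and queries}

A \emph{piece of type $r$} is a pair $(y,Q)$ such that $y$ is of type $r$ in $\CC_Q$, $y_r=0$, and every inequality of $Q$ is active at $y$. A \emph{cap} is a condition of the form $x_j<\theta$ or $x_j=-\infty$. A \emph{query} consists of a piece and a set of caps; only the strongest cap on each coordinate matters. A \emph{solution} of the query is a vector $x\in\CC$ which satisfies the caps and
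\begin{equation}\label{eq:sol}
x_j=y_j\quad(j\in\supp y),\qquad\qquad b_{kj}+x_j<B_ky\quad(k\in Q,\ j\notin\supp y).
\end{equation}
We identify a piece with the query that has no caps. The strict inequalities prevent coordinates outside $\supp y$ from helping to satisfy $Q$. As a result, the piece survives when $x$ is lowered.

\begin{lemma}\label{lem:stable}
Let $x$ solve a query whose piece is of type $r$. Then every $x'\in\CC$ with $x'\le x$ and $x'_r=0$ solves it too. Consequently, a solvable query $\sigma$ has a lexicographically smallest solution $\lex(\sigma)$, which is of type $r$ in $\CC$.
\end{lemma}

\begin{proof}
The caps and the strict inequalities pass from $x$ to $x'$. Let $R=\supp y$, and choose $\varepsilon>0$ with $b_{kj}+x_j\le B_ky-\varepsilon$ for all $k\in Q$ and $j\notin R$. Put $y'_j=\max(x'_j,y_j-\varepsilon)$ for $j\in R$, and $y'_j=-\infty$ otherwise. For $k\in Q$,
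\[
A_ky'\le\max(A_kx',A_ky-\varepsilon)\le\max(B_kx',B_ky-\varepsilon)\le B_ky'.
\]
The last step holds because the terms of $B_kx'$ indexed outside $R$ are at most $B_ky-\varepsilon$. Thus $y'\in\CC_Q$, $y'\le y$ and $y'_r=0$. Minimality of $y$ gives $y'=y$, so $x'$ agrees with $y$ on $R$.

Every solution therefore dominates a solution of type $r$. There are finitely many of the latter, and the lexicographically smallest one is $\lex(\sigma)$.
\end{proof}

\subsection{Covering an extreme vector by few pieces}

Fix $g$ of type $t$ in $\CC$; tails and heads are taken at $g$. Let $R\subset\supp g$, and let $Q$ be a set of active inequalities with $T_k\subset R$ and $H_k\cap R\neq\emptyset$ for all $k\in Q$. Consider the hypergraph on $R$ with hyperarcs $(T_k,H_k\cap R)$, $k\in Q$. A \emph{root} of $(R,Q)$ is a node reachable in it from all of $R$.

Suppose that $r$ is a root, and let $y$ equal $g-g_r$ on $R$ and $-\infty$ elsewhere. The hypergraph above is the tangent hypergraph of $\CC_Q$ at $y$. By Theorem~\ref{th:known}(ii), $(y,Q)$ is a piece of type $r$. Since all tails lie in $R$, the vector $g-g_r$ solves it.

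\begin{theorem}\label{th:cover}
Let $s\ge2$ be an integer and let $g$ be extreme in $\CC$. There are at most $\lceil d/s\rceil$ pieces $(y^l,Q^l)$, of types $r_l$, such that $|Q^l|\le8s-10$, the vector $g-g_{r_l}$ solves $(y^l,Q^l)$, and the supports of the $y^l$ cover $\supp g$. In particular, $g=\bigoplus_l(g_{r_l}+y^l)$.
\end{theorem}

\begin{proof}
We merge components in the manner of Allamigeon's algorithm \cite{All14}, but stop them from growing too large. Call $(R,Q)$ a \emph{part} if it has a root and
\begin{equation}\label{eq:pot}
|Q|+(\text{number of strong components})\le2|R|-1.
\end{equation}
Every $(\{j\},\emptyset)$ is a part. The roots of a part form a strong component $Z$. An \emph{exit} of the part is a pair $(k,i)$ with $k$ active at $g$, $T_k\subset Z$ and $i\in H_k\setminus Z$. If $t\notin R$ an exit exists, since otherwise $t$ would not be reachable from $Z$ in the tangent hypergraph at $g$. An exit can be used in two ways.
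\begin{enumerate}
\item[(a)] If $i\in R$, then $i$ becomes a root of $(R,Q\cup\{k\})$. The number of strong components drops, so this is a part.
\item[(b)] If $i\in R'$ for a part $(R',Q')$ disjoint from $R$, then $(R\cup R',Q\cup Q'\cup\{k\})$ is a part. Indeed, every node of $R$ reaches all of $T_k$, hence $i$, hence the roots of $R'$. Inequality \eqref{eq:pot} follows by addition.
\end{enumerate}

Start from the partition of $\supp g$ into singletons. Call a part \emph{frozen} if it is $\{t\}$ or has at least $s$ nodes, and \emph{small} otherwise. While some small part has an exit leading into a small part, possibly itself, apply (a) or (b). This terminates, since the number of parts plus the number of strong components decreases. At the end, each frozen part has at most $2s-2$ nodes, and each small part has an exit into a frozen part. Assign each small part to one such frozen part.

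For each frozen part $F$, group the small parts assigned to it into \emph{full} batches of between $s$ and $2s-2$ nodes, and one last batch, possibly empty, of fewer than $s$ nodes. By repeated use of (b), the union of $F$ with any one of its batches is a part. It has at most $4s-4$ nodes, and so at most $8s-10$ inequalities by \eqref{eq:pot}.

These unions cover $\supp g$, and each gives a piece. Their number is the number of frozen parts plus the number of full batches. Apart from $\{t\}$, these are disjoint subsets of $\supp g\setminus\{t\}$ of size at least $s$. So there are at most $1+\lfloor(d-1)/s\rfloor=\lceil d/s\rceil$ unions.
\end{proof}

\subsection{Answering queries}

For fixed $d$, we use Clarkson's reweighting method \cite{Cla95}, with a deterministic sample as in \cite{CM96}. Call a set \emph{tropically convex} if it contains $x\oplus(\lambda+x')$ whenever it contains $x$ and $x'$ and $\lambda\le0$. The tropical Helly theorem \cite{GM10} states that a finite family of such subsets of $\Rm^d$ has a common point as soon as every $d+1$ of them do.

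\begin{lemma}\label{lem:fixed}
The solvability of a query with $|Q|=O_d(1)$ can be decided in time $O_d(n\log^2n)$.
\end{lemma}

\begin{proof}
Let $K$ be the set of $x\in\CC_Q$ satisfying \eqref{eq:sol} and the caps. It is tropically convex. Let $S\subset[n]$ have size $O_d(1)$. By Lemma~\ref{lem:stable} applied to $\CC_{Q\cup S}$, if $K$ meets $\CC_S$ then it contains an extreme vector of $\CC_{Q\cup S}$. So we can find a point of $K\cap\CC_S$, or learn that there is none, in time $O_d(1)$.

For each $(i,j)\in[d]^2$, sort the inequalities by $b_{kj}-a_{ki}$, read as $+\infty$ when $a_{ki}=-\infty$. For any $x$, the indices $k$ with $a_{ki}+x_i>b_{kj}+x_j$ form an initial segment of this list. These $d^2$ segments determine which inequalities $x$ violates.

Give each inequality weight $1$, and repeat the following round. Let $w$ be the total weight. Cut each list into $O_d(1)$ intervals, each being a singleton or of weight at most $w/(2d^2(d+1))$. Call two inequalities similar if they share an interval in every list, and let $S$ contain one inequality from each similarity class. If $K\cap\CC_S=\emptyset$, answer ``unsolvable''. Otherwise take $x\in K\cap\CC_S$, and double the weights of the inequalities it violates.

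Each violated inequality is separated from its representative by one of the $d^2$ segments, so it lies in an interval split by that segment. A segment splits at most one interval, and never a singleton. Hence the violated inequalities have total weight at most $w/(2d+2)$.

Suppose that the query is unsolvable. By Helly's theorem, $K\cap\CC_{S_0}=\emptyset$ for some $S_0$ of size at most $d+1$. Every completed round doubles a weight in $S_0$. After $\rho$ such rounds, $2^{\rho/(d+1)}\le n\,e^{\rho/(2d+2)}$, which forces $\rho\le6(d+1)\ln n$. So we may answer ``solvable'' once this number is exceeded. The weights have $O_d(\log n)$ bits, and the time bound follows.
\end{proof}

\begin{lemma}\label{lem:oracle}
For integer coefficients and caps, one can decide whether a query $\sigma$ is solvable, and compute $\lex(\sigma)$, in polynomial time with an oracle for mean payoff games.
\end{lemma}

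\begin{proof}
A solvable query has an extreme solution, whose finite entries are integers. So each condition $x_j<\theta$ may be replaced by $x_j\le\theta-1$. After adding $x_r$ to all the constant terms, the question is whether a tropical cone contains a vector with $x_r$ finite. This is one mean payoff game. The coordinates of $\lex(\sigma)$ are then found in order, by binary search in $\{-\infty\}\cup[-2dW,2dW]$, using additional caps.
\end{proof}

\section{The covering method}\label{sec:method}

Let $s\ge2$ and $p=\lceil d/s\rceil$. The method calls the double description method in two situations where it is cheap: with few inequalities, and with few variables.

\begin{enumerate}
\item For every $Q\subset[n]$ with $|Q|\le8s-10$, compute the extreme rays of $\CC_Q$, and hence all pieces $(y,Q)$. Let $P$ be the set of vectors $y$ which occur in a solvable piece.
\item For every matrix $Y$ whose columns are at most $p$ vectors of $P$, compute the extreme rays $\nu$ of the cone $\mathcal D_Y=\{\lambda\mid (AY)\lambda\le(BY)\lambda\}$. Output the vectors $Y\nu$ which are extreme in $\CC$, discarding repeated rays.
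\end{enumerate}

To see that this is correct, let $g$ be extreme in $\CC$. By Theorem~\ref{th:cover}, $g=Y\lambda$ for one of the matrices $Y$, and then $\lambda\in\mathcal D_Y$. Write $\lambda$ as a maximum of extreme vectors $\nu$ of $\mathcal D_Y$. Then $g$ is the maximum of the vectors $Y\nu$, which all belong to $\CC$. Being extreme, $g$ is one of them.

\paragraph{\textit{Complexity analysis.}}
Although Step~1 examines many pieces, the size of $P$ is controlled by the output.

\begin{theorem}\label{th:main}
For $2\le s\le d+2$, the covering method computes the extreme rays of any cone in time
\[
O_d\bigl(n^{8s-8}+h^p\,n^{p+1}\bigr),\qquad p=\lceil d/s\rceil .
\]
Consequently, a single algorithm computes them in time $O_d(n^{5\sqrt{d\eta}+8})$ whenever $h\le n^\eta$ with $\eta\ge1$. In particular, it always runs in time $O_d((n+h)^{5\sqrt d+8})$.
\end{theorem}

\begin{proof}
Step~1 examines $O_d(n^{8s-10})$ sets $Q$. Each yields $O_d(1)$ pieces in time $O_d(1)$, and each piece is tested in time $O_d(n^2)$ by Lemma~\ref{lem:fixed}.

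By Lemma~\ref{lem:stable}, each $y\in P$ is the restriction of an extreme vector of $\CC$ to a set of coordinates, one of which is normalized to $0$. Hence $|P|\le d\,2^dh$, and Step~2 examines $O_d(h^p)$ matrices. Each cone $\mathcal D_Y$ has $n$ inequalities and dimension at most $p$. By Theorem~\ref{th:known}, its $O_d(n^{p-1})$ extreme rays are computed in time $O_d(n^{p+1})$, and each is tested in time $O_d(n)$. Repetitions are removed with search trees, within the same bounds.

Now run the method for all $s$ in parallel, and stop when one run ends. Since $h=O_d(n^{(d-1)/2})$, we may assume $\eta\le d$. Consider $s=\lceil\sqrt{d\eta}/2\rceil+1$. Then $8s-8\le4\sqrt{d\eta}+8$ and $p\le2\sqrt{d/\eta}+1$, so
\[
(\eta+1)p+1\le4\sqrt{d\eta}+\eta+2\le5\sqrt{d\eta}+2 .
\]
For the last assertion, define $\eta$ by $n^\eta=n+h$ and use $\sqrt\eta\le\eta$.
\end{proof}

\paragraph{\textit{Variable dimension.}}
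The factor $2^d$ in the bound on $|P|$ comes from guessing the support of a piece. This guess can be avoided. Step~2 remains correct for any set $P$ with the following property:
\begin{itemize}
\item[$(*)$] if $x$ solves a piece $(y,Q)$ with $|Q|\le8s-10$, then some $\mu\in P$ satisfies $\mu\le x$ and agrees with $x$ on $\supp y$.
\end{itemize}
Indeed, Theorem~\ref{th:cover} then still writes every extreme vector as $Y\lambda$. We build such a set by a halving argument, in the spirit of Littlestone \cite{Lit88} and Yannakakis \cite{Yan91}.

\begin{theorem}\label{th:uniform}
With an oracle for mean payoff games, the extreme rays of any cone with integer coefficients and $d\geq2$ can be computed in time $(n+d+h)^{O(\sqrt{d\log d})}L^{O(1)}$.
\end{theorem}

\begin{proof}
Put $N=n+d+h$ and $s=\lceil\sqrt{d\log_2d}\,\rceil$. We omit factors $L^{O(1)}$. A cone with at most $8s$ inequalities has at most $(d+8s)^{8s+1}$ extreme rays. So all pieces with $|Q|\le8s-10$ can be listed in time $N^{O(s)}$.

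For each $r\in[d]$ we maintain a set $G_r$, initially empty, of vectors $g$ of type $r$ in $\CC$ with $g_r=0$. It defines a tree whose nodes are pairs $(F,\Gamma)$, where $F\subset G_r$ and $\Gamma$ is a set of caps. The top node is $(G_r,\emptyset)$, and a node with $F=\emptyset$ is a leaf. If $F\ne\emptyset$, let $\mu$ be the \emph{median vector} of the node: $\mu_j$ is a median of the values $g_j$, $g\in F$, chosen among them. The children of the node are, for each $j$,
\[
\bigl(\{g\in F\mid g_j>\mu_j\},\ \Gamma\bigr)
\quad\text{and, if }\mu_j\ne-\infty,\quad
\bigl(\{g\in F\mid g_j<\mu_j\},\ \Gamma\cup\{x_j<\mu_j\}\bigr).
\]
Each child keeps at most half of $F$. So the tree has at most $(2d)^{\log_2(h+1)+2}=N^{O(\log d)}$ nodes.

In one round, we build the $d$ trees. For every listed piece, of type $r$ say, and every node $(F,\Gamma)$ of the $r$th tree, we form the query $\sigma$ with this piece and the caps $\Gamma$. If it is solvable, we add $\lex(\sigma)$ to $G_r$. We stop when a round adds nothing, which happens within $dh+1$ rounds. Let $P$ be the set of median vectors of the final trees.

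To prove $(*)$, let $x$ solve a listed piece $(y,Q)$ of type $r$. We walk down the $r$th tree, keeping two invariants: $x$ satisfies $\Gamma$, and $F$ contains every element of $G_r$ which solves the query $\sigma=((y,Q),\Gamma)$. They hold at the top. They imply $F\ne\emptyset$, because $\sigma$ is solvable and $\lex(\sigma)\in G_r$. If $\mu_j>x_j$ for some $j$, move to the second child for $j$. Otherwise, if $\mu_j<x_j=y_j$ for some $j\in\supp y$, move to the first child for $j$. Both moves preserve the invariants. When neither is possible, $\mu$ is as required.

Building $P$ takes time $N^{O(s+\log d)}$. Step~2 takes time $|P|^pN^{O(p)}=N^{O(p\log d)}$. Both exponents are $O(\sqrt{d\log d})$.
\end{proof}

For the cones of Section~\ref{sec:motiv}, all the games have weights polynomial in $d$, so \cite{ZP96} replaces the oracle.

\begin{corollary}\label{cor:horn}
The $h$ meet-irreducible models of a definite Horn formula with $n$ clauses and $d$ variables can be listed in time $(n+d+h)^{O(\sqrt{d\log d})}$.
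\end{corollary}

\section{Nondegenerate cones and the worst case}\label{sec:nondeg}

If $g$ is of type $t$, every node $j\neq t$ is the whole tail of some active inequality, since $t$ is reachable from $j$. So at least $|\supp g|-1$ inequalities are active. Call the system \emph{nondegenerate} if, at every extreme vector, there are exactly this many, and each has a single head. The tangent hypergraph is then a tree directed towards $t$, and $t$ is the only type of $g$.

Generic systems are nondegenerate. Otherwise the incidence graph between nodes and active inequalities would contain a cycle, and a cycle gives a non-trivial linear relation between finite coefficients.

The next result is a tropical counterpart of the theorem of Avis and Fukuda \cite{AF92} on simple polytopes. We use their reverse search, but on extreme rays only, with a neighborhood inspired by the proximity search of Conte and Uno \cite{CU19}.

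\begin{theorem}\label{th:delay}
With an oracle for mean payoff games, the extreme rays of a nondegenerate system with integer coefficients can be listed with polynomial delay and in polynomial space.
\end{theorem}

\begin{proof}
We treat each type $t$ in turn, with vectors normalized by $g_t=0$. For $g$ of type $t$, $0\le m\le d$ and $v\in\supp g$, define a query $\sigma(g,m,v)$. Its piece is given by the union of the paths to $t$, in the tree of $g$, from the nodes of $([m]\cap\supp g)\cup\{v\}$. Its caps are $x_j=-\infty$ for $j\in[m]\setminus\supp g$. The vector $g$ solves it.

Suppose that $g'$, of type $t$, also solves it. By \eqref{eq:sol}, the inequalities of the piece are active at $g'$ with the same tails, and by nondegeneracy with the same heads. So these paths belong to the tree of $g'$. Moreover $[m]\cap\supp g'=[m]\cap\supp g$. Therefore
\begin{equation}\label{eq:recover}
\sigma(g',m,v)=\sigma(g,m,v).
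\end{equation}

An \emph{extension} of a query adds either one cap $x_j=-\infty$, or one leaf $j$ attached to a node $i$ by an inequality $k$, with $y_j=a_{ki}+y_i-b_{kj}$, provided that the result is a piece of type $t$. A query has $O(nd^2)$ extensions.

We can pass from $\sigma(g,m,t)$ to $\sigma(g,m+1,t)$ by extensions. If $m+1\notin\supp g$, add a cap. Otherwise add the missing nodes $v$ of the path from $m+1$, beginning with the one nearest to $t$; the queries met on the way are the $\sigma(g,m,v)$. This gives a chain of extensions $\sigma_0,\dots,\sigma_q$ from $\sigma(g,0,t)$ to $\sigma(g,d,t)$. The first query does not depend on $g$, and the last has $g$ as its only solution.

Let $i$ be the least index with $\lex(\sigma_i)=g$. If $i>0$, define the \emph{parent} of $g$ to be $g'=\lex(\sigma_{i-1})$. Since $g$ also solves $\sigma_{i-1}$, the parent is lexicographically smaller than $g$. So the vectors of type $t$ form a tree with top $\lex(\sigma_0)$.

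By \eqref{eq:recover}, every child of $g'$ has the form $\lex(\sigma)$, where $\sigma$ is an extension of one of the $O(d^2)$ queries $\sigma(g',m,v)$. By Lemma~\ref{lem:oracle}, we can thus compute the parent and the sorted list of children of any vector in polynomial time. This allows a depth-first traversal without a stack. The standard rule of printing a vector on entry at even depth, and on exit at odd depth, gives polynomial delay.
\end{proof}

\begin{corollary}\label{cor:worst}
With the same oracle, the extreme rays of any cone with integer coefficients can be computed in time $U(n+d,d-1)\,L^{O(1)}$.
\end{corollary}

\begin{proof}
Let $\CC'$ be defined by $A_kx\le B_kx+\varepsilon_k$, where $\varepsilon_k=2^{-k-1}$, and let $x$ be of type $t$ in $\CC'$ with $x_t=0$. If $k$ is active at $x$, then $x_i-x_j\equiv\varepsilon_k\pmod1$ for all $i\in H_k$ and $j\in T_k$. So $k$ defines an edge between two of the residue classes of the finite entries of $x$. These edges form a forest, since no non-empty signed sum of distinct $\varepsilon_k$ is an integer. There are at least $|\supp x|-1$ of them. Hence there are exactly that many, all residues are distinct, and all heads are singletons. Thus $\CC'$ is nondegenerate. After scaling by $2^{n+1}$, Theorem~\ref{th:delay} lists its extreme rays, of which there are at most $U(n+d,d-1)$.

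Following the path from $j$ to $t$ shows that $0\le\lceil x_j\rceil-x_j<1/2$. Therefore $a_{ki}+x_i\le b_{kj}+x_j+\varepsilon_k$, with a finite left side, implies $a_{ki}+\lceil x_i\rceil<b_{kj}+\lceil x_j\rceil+1$. By integrality, $\lceil x\rceil\in\CC$.

Finally, let $g$ be of type $t$ in $\CC$ with $g_t=0$. It lies in $\CC'$, so it dominates some $x$ as above. Since $g$ is integral, $\lceil x\rceil\le g$, and minimality gives $g=\lceil x\rceil$. It suffices to round up the listed vectors, keep those which are extreme in $\CC$, and remove repetitions.
\end{proof}

For fixed $d$, Lemma~\ref{lem:fixed} can replace the oracle in this section. A worst-case bound of this order is also what one expects from a classical convex hull algorithm run on a lift. Such an algorithm would not give Theorem~\ref{th:delay}.

\section{Optimality of the exponent}\label{sec:lower}

By the sparsification lemma \cite{IPZ01}, and the usual replacement of the occurrences of a variable by copies, ETH implies the following. There is $\kappa>0$ such that satisfiability cannot be decided in time $O(2^{\kappa M})$ for formulas with $M$ clauses of size at most three, in which each variable occurs in at most three clauses.

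Our reduction hides the satisfying assignments among the extreme rays, as was done for Horn formulas in \cite{KSS00,Bab26}. Like Babin's, it has auxiliary variables indexed by variables and clauses. We arrange them on one cycle, and use the values of the coordinates to encode whole blocks of Boolean variables, so that the dimension stays fixed.

\begin{theorem}\label{th:lower}
Assume ETH. There are constants $\gamma>0$ and $d_0$ such that, for all $d\ge d_0$ and $1\le\eta\le d$, no algorithm computing the extreme rays of cones in $\Rm^d$ runs in time $O(n^{\gamma\sqrt{d\eta}})$ on the cones with $h\le n^\eta$. This holds even if the finite coefficients are integers of absolute value at most $n$.
\end{theorem}

\begin{proof}
Let $d\ge144$, and put $\ell=\lceil\sqrt{d/\eta}\,\rceil+1$ and $c=\lfloor\sqrt{d\eta}/12\rfloor$. Since $\ell\le3\sqrt{d/\eta}$,
\begin{equation}\label{eq:par}
\ell\ge2,\qquad 4\ell c\le d,\qquad \sqrt{d\eta}/24\le c\le\eta\ell .
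\end{equation}

\emph{Data coordinates.}
Take a formula as above. Split its variables into sets $V_1,\dots,V_\ell$ of size at most $\lceil3M/\ell\rceil$, and its clauses into sets $K_1,\dots,K_c$ of size at most $\lceil M/c\rceil$. Let $V_{ij}$ consist of the variables of $V_i$ which occur in $K_j$. We view $(i,j)$ as a cell in row $i$ and column $j$. Then
\[
\sum_i|V_{ij}|\le3\lceil M/c\rceil,\qquad\sum_j|V_{ij}|\le3\lceil3M/\ell\rceil .
\]
Identify the assignments of $V_{ij}$ with the integers $0\le\beta<2^{|V_{ij}|}$. Each cell has two \emph{data coordinates} $u_{ij}$ and $v_{ij}$, and $z$ denotes the vector of all of them. We say that $z$ \emph{offers} $\beta$ in the cell if $u_{ij}\ge\beta$ and $v_{ij}\ge-\beta$. We define two properties of $z$.
\begin{itemize}
\item Row $i$ is \emph{good} if, for all $j,j'\in[c]$, possibly equal, $z$ offers assignments in the cells $(i,j)$ and $(i,j')$ which agree on their common variables.
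\item Column $j$ is \emph{bad} if $z$ offers two assignments in one of its cells, or offers exactly one in each of its cells and these together falsify a clause of $K_j$.
\end{itemize}
Both properties persist when $z$ increases. If all rows are good and no column is bad, then each cell offers exactly one assignment, and these combine into a satisfying assignment. Conversely, a satisfying assignment with restrictions $\beta_{ij}$ gives such a $z$, namely $u_{ij}=\beta_{ij}$ and $v_{ij}=-\beta_{ij}$.

The \emph{thresholds} of $u_{ij}$ are the numbers $\beta$, and those of $v_{ij}$ are their opposites. \emph{Rounding} replaces each coordinate by the largest threshold not exceeding it, or by $-\infty$ if there is none. It affects neither property. The coordinates of a column have $O_d(2^{6M/c})$ rounded values in all, and those of a row have $O_d(2^{18M/\ell})$.

Consider any property of a set of data coordinates which persists upwards and is unaffected by rounding. It holds at $z$ if and only if
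\[
\min_\zeta\max_l\,(z_l-\zeta_l^+)\ge0 .
\]
Here $\zeta$ ranges over the rounded vectors which fail the property, and $\zeta_l^+$ is the next threshold above $\zeta_l$, the term being omitted if there is none. Indeed, the inner maximum is negative exactly when the rounding of $z$ is at most $\zeta$. Apply this to each column, and to each pair of cells in a row. We obtain functions $\varphi_j$ and $\psi_i$, each a minimum of $O_d(2^{12M/c})$ tropical linear forms, such that column $j$ is bad if and only if $\varphi_j(z)\ge0$, and row $i$ is good if and only if $\psi_i(z)\ge0$.

\emph{The cone.}
Add \emph{control coordinates} $w_{ij}$ for $1\le i\le\ell$ and $0\le j\le c$. Arrange them on a cycle in lexicographic order, and let $w_{ij}^+$ be the successor of $w_{ij}$. The cone $\CC$ is defined by
\begin{equation}\label{eq:cone}
w_{i0}\le\min\bigl(w_{i0}^+,\psi_i(z)\bigr),\qquad\qquad
w_{ij}\le\max\bigl(w_{ij}^+,\varphi_j(z)\bigr)\quad(j\ge1).
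\end{equation}
Since max distributes over min, these are $O_d(2^{12M/c})$ tropical linear inequalities. They involve $\ell(c+1)+2\ell c\le d$ coordinates, and we add unused ones to reach $d$. For large $M$, we repeat inequalities until there are exactly $n=2^{\lceil25M/c\rceil}$. The finite coefficients then have absolute value at most $n$.

\emph{Its extreme rays.}
The unit vectors of the data and unused coordinates belong to $\CC$, so they give the only extreme rays of those types. Let $g$ be of type $\omega$, a control coordinate, with $g_\omega=0$ and data part $z$.

Suppose first that no column is bad. Then \eqref{eq:cone} propagates non-negativity around the whole cycle. So all control coordinates are finite, all rows are good, and the formula is satisfiable.

Suppose now that some column is bad. Follow the cycle from $\omega$ to the first coordinate $w_{i'j}$, possibly $\omega$ itself, such that $j\ge1$ and column $j$ is bad. This arc has at most $c+1$ coordinates, and at most one of them has the form $w_{i0}$. By \eqref{eq:cone}, $g$ is non-negative on the arc, and row $i$ is good if $w_{i0}$ lies on it. Define $g'$ to be $0$ on the arc, the rounding of $z$ on column $j$ and on this row $i$ (if any), and $-\infty$ elsewhere. Then $g'$ satisfies \eqref{eq:cone}, $g'\le g$ and $g'_\omega=0$. Hence $g=g'$.

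If the formula is unsatisfiable, only the second case occurs. Since $\ell\ge2$, no extreme ray then has all its control coordinates finite. Moreover, by \eqref{eq:par} and for large $M$,
\[
h=O_d\bigl(2^{6M/c+18M/\ell}\bigr)=O_d\bigl(2^{24\eta M/c}\bigr)\le n^\eta .
\]
If the formula is satisfiable, take the vector $z$ of a satisfying assignment, and set all control coordinates to $0$. This vector lies in $\CC$, so it dominates some $g$ of type $\omega$ with $g_\omega=0$. No column is bad for $g$, so all its control coordinates are finite.

\emph{Conclusion.}
Suppose that an algorithm as in the statement exists, with $\gamma=\kappa/1000$. Run it on $\CC$ for the time it is allowed when $h\le n^\eta$. If it has not stopped, the formula is satisfiable. If it has, the formula is satisfiable exactly when some output ray has all its control coordinates finite. By \eqref{eq:par}, the time allowed is $O(2^{600\gamma M})=O(2^{0.6\kappa M})$. Building the cone takes time $O_d(2^{O(M/c)})$ with an absolute constant in the exponent, which is $O(2^{\kappa M/2})$ once $d\ge d_0$. This contradicts the choice of $\kappa$.
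\end{proof}

Taking $\eta=1$ shows that, under ETH, no algorithm runs in time $f(d)(n+h)^{o(\sqrt d)}$, whatever the function $f$. In particular, nondegeneracy cannot be dropped from Theorem~\ref{th:delay}, even at the price of an arbitrary factor depending on $d$.

\paragraph{\textit{Remaining gaps.}}
The exponents in Theorems~\ref{th:main} and~\ref{th:lower} agree only up to an absolute constant, which we have not optimized. For variable $d$, the exponent in Theorem~\ref{th:uniform} exceeds the lower bound by a factor $O(\sqrt{\log d})$. The factors hidden in $O_d$ are large, and we make no claim about practical performance in small dimension.

\end{document}
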